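\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,geometry,enumerate}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}
\def\E{\mathbb{E}}
\def\hE{\hat{\mathbb{E}}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\dist{\operatorname{dist}}

\begin{document}
\title{Optimal Rates in the Law of Large Numbers for Mixing Sequences under Sublinear Expectations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the rate of convergence in the law of large numbers for $\alpha$-mixing stationary sequences under a sublinear expectation. Huang, Liu, Peng and Qu obtained the rate $n^{-1/4+\delta}$. Under the same hypotheses, and in every dimension, we prove the rate $\sqrt{\log n/n}$ and show that it is optimal, even for sequences with values in $\{-1,1\}$. For an arbitrary mixing coefficient $\varepsilon(g)$, taken with respect to the whole past, the optimal rate is $\inf_g\{\sqrt{g/n}+\varepsilon(g)\}$.

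As applications, we obtain the rate $n^{-1/2}$ for $m$-dependent sequences and for Lipschitz observables of dissipative $G$-SDEs.

\medskip\noindent
{\bf MSC2020 subject classifications:} Primary 60F05, 60G65; secondary 37A25, 60G10
\end{abstract}

\tableofcontents

\section{Introduction}
The law of large numbers (LLN) identifies the limit of empirical averages, and its rate of convergence tells us how much data is needed to see that limit. When the underlying probability is itself uncertain, the limit is no longer a single point. Peng's theory of sublinear expectations \cite{PengBook} describes this situation: the averages converge in law to a maximal distribution, which is carried by a convex set of possible means.

We first fix the setting. Let $\mathcal H$ be a linear space of real functions on a set $\Omega$ such that $\phi(Y_1,\dots,Y_n)\in\mathcal H$ whenever $Y_1,\dots,Y_n\in\mathcal H$ and $\phi\in C_{lip}(\R^n)$, the space of Lipschitz functions. A \emph{sublinear expectation} is a functional $\hE:\mathcal H\to\R$ which is monotone, constant preserving, subadditive and positively homogeneous. By \cite[Theorem 1.2.1]{PengBook},
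\[
\hE[Y]=\max_{\E\in\Theta}\E[Y]\quad\text{for all }Y\in\mathcal H,
\]
where $\Theta$ is the convex set of linear expectations dominated by $\hE$. We write $|\cdot|$ for the Euclidean norm and $l_\phi$ for the Lipschitz constant of $\phi$. Since $|Y|^r$ need not belong to $\mathcal H$, the bound $\hE[|Y|^r]\le a$ means that $\hE[\phi(Y)]\le a$ for every Lipschitz $\phi\le|\cdot|^r$.

A sequence $\{X_k\}_{k\ge1}$ in $\mathcal H^d$ is \emph{stationary} if $\hE[\phi(X_{k+1},\dots,X_{k+n})]$ does not depend on $k\geq0$, for all $n$ and all Lipschitz $\phi$. For a finite set $\Lambda\subset\N$, put $S_\Lambda=\sum_{k\in\Lambda}X_k$ and $\bar X_\Lambda=S_\Lambda/|\Lambda|$, and write $S_n=X_1+\dots+X_n$. Let
\[
\Gamma_n:=\{\E[S_n]/n:\E\in\Theta\},\qquad \Gamma_*:=\bigcap_{n\ge1}\Gamma_n .
\]
The quantity studied in this paper is the error in the LLN,
\[
\Delta_n:=\sup_{l_\phi\le1}\Big|\hE\Big[\phi\Big(\frac{S_n}{n}\Big)\Big]-\max_{x\in\Gamma_*}\phi(x)\Big| .
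\]

For independent and identically distributed (i.i.d.) sequences, Peng \cite{PengLLN,PengBook} proved the LLN, with $\Gamma_*=\Gamma_1$. Rates were obtained by Fang, Peng, Shao and Song \cite{FPSS}. Song \cite{Song} reached the order $n^{-1/2}$ by Stein's method, and Hu, Li and Li \cite{HLL} gave a martingale proof with an explicit constant. Dependent sequences are different, because $\Gamma_*$ can be strictly smaller than $\Gamma_1$. Gu and Zhang \cite{GZ} proved strong laws for $m$-dependent stationary sequences, and Huang, Liu, Peng and Qu introduced the following condition.

\begin{definition}[{\cite[Definition 1.2]{HLPQ}}]\label{def:alpha}
The sequence $\{X_k\}_{k\ge1}$ is $\alpha$-mixing, where $\alpha>0$, if there is $c_X>0$ such that
\[
\Big|\hE[\phi(\bar X_{\Lambda^1},\bar X_{\Lambda^2})]-\hE\big[\hE[\phi(x,\bar X_{\Lambda^2})]|_{x=\bar X_{\Lambda^1}}\big]\Big|\le c_Xl_\phi\, e^{-\alpha(\min\Lambda^2-\max\Lambda^1)}
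\]
for all $\phi\in C_{lip}(\R^{2d})$ and all non-empty finite $\Lambda^1,\Lambda^2\subset\N$ with $\max\Lambda^1\le\min\Lambda^2$.
\end{definition}

Their LLN \cite[Theorem 1.4]{HLPQ} reads as follows.

\emph{If $\{X_k\}_{k\ge1}$ is stationary and $\alpha$-mixing with $\hE[|X_1|^2]<\infty$, then $\Delta_n=O(n^{-1/4+\delta})$ for every $\delta>0$.}

To our knowledge this is the best rate available. They also reached $n^{-1/2}$ along polynomial subsequences of degree at least two \cite[Theorem 1.7]{HLPQ}, where the terms are almost independent. Our main result gives the exact order for the full sequence, with no additional hypothesis.

\begin{theorem}\label{thm:main}
\begin{enumerate}[(i)]
\item Let $\{X_k\}_{k\ge1}$ be a $d$-dimensional $\alpha$-mixing stationary sequence with $\hE[|X_1|^2]\le\sigma^2<\infty$. Then there is $C$, depending only on $d,\alpha,c_X$ and $\sigma$, such that for all $\phi\in C_{lip}(\R^d)$ and $n\ge2$,
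\[
\Big|\hE\Big[\phi\Big(\frac1n\sum_{k=1}^nX_k\Big)\Big]-\max_{x\in\Gamma_*}\phi(x)\Big|\le C\,l_\phi\sqrt{\frac{\log n}{n}} .
\]
\item For every $\alpha>0$ there are $c>0$ and an $\alpha$-mixing stationary sequence with values in $\{-1,1\}$ such that $\Delta_n\ge c\sqrt{\log n/n}$ for all $n\ge2$.
\end{enumerate}
\end{theorem}

\begin{remark}
Under a linear expectation, a bounded $\alpha$-mixing sequence has exponentially decaying covariances, so $\Delta_n=O(n^{-1/2})$. The logarithm in (ii) is therefore caused by the uncertainty of the probability. The space in (ii) is regular, that is, $Y_i\downarrow0$ implies $\hE[Y_i]\to0$. Part (i) does not require regularity.
\end{remark}

It is natural to ask what happens at other speeds of mixing. For this we let the test function see the whole past, as in the $\tau$-coefficient of Dedecker and Prieur \cite{DP}. Write $X^k=(X_1,\dots,X_k)$. For a Lipschitz function $\psi(x,y)$, let $l'_\psi$ be its Lipschitz constant in $y$.

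\begin{definition}\label{def:eps}
For $g\in\N$, the mixing coefficient $\varepsilon_X(g)$ is the least number such that
\begin{equation}\label{eq:eps}
\Big|\hE[\psi(X^k,\bar X_{\Lambda})]-\hE\big[\hE[\psi(x,\bar X_{\Lambda})]|_{x=X^k}\big]\Big|\le l'_\psi\,\varepsilon_X(g)
\end{equation}
for all $k\ge1$, all non-empty finite $\Lambda\subset\N$ with $\min\Lambda\ge k+g$, and all $\psi\in C_{lip}(\R^{dk}\times\R^d)$.
\end{definition}

\begin{theorem}\label{thm:general}
Every $d$-dimensional stationary sequence with $\hE[|X_1|^2]\le\sigma^2<\infty$ satisfies
\[
\Delta_n\le C_d\inf_{g\in\N}\Big\{\sigma\sqrt{\frac gn}+\varepsilon_X(g)\Big\}\quad\text{for all }n\ge1,
\]
where $C_d$ depends only on $d$.
\end{theorem}

This bound is attained at every speed of mixing.

\begin{theorem}\label{thm:optimal}
Let $\varepsilon:\N\to[0,1]$ be non-increasing with limit $0$. There is a stationary sequence with values in $\{-1,1\}$, on a regular sublinear expectation space, such that $\varepsilon_X\le\varepsilon$ and
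\[
\Delta_n\ge\frac1{12}\inf_{g\in\N}\Big\{\sqrt{\frac gn}+\varepsilon(g)\Big\}\quad\text{for all }n\ge1 .
\]
\end{theorem}

\begin{remark}
(i) For $\varepsilon(g)=g^{-a}$ the optimal rate is $n^{-a/(2a+1)}$. In contrast with the linear case, no polynomial speed of mixing guarantees $n^{-1/2}$.

(ii) Condition \eqref{eq:eps} involves more test functions than Definition \ref{def:alpha}, so Theorem \ref{thm:main}(i) does not follow from Theorem \ref{thm:general}. We have not tried to optimize the dependence of the constants on $d$.
\end{remark}

Theorem \ref{thm:general} extends the i.i.d.\ rate to $m$-dependent sequences.

\begin{corollary}
Let $\{X_k\}_{k\geq1}$ be stationary with $\hE[|X_1|^2]\le\sigma^2$, and $m$-dependent: every finite block of $\{X_i\}_{i>k+m}$ is independent from $X^k$, in the sense of Peng. Then $\varepsilon_X(m+1)=0$, and so $\Delta_n\le C_d\,\sigma\sqrt{(m+1)/n}$.
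\end{corollary}

The logarithm also disappears when the mixing inequality holds for sums instead of averages.

\begin{theorem}\label{thm:sum}
Let $\{X_k\}_{k\ge1}$ be stationary with $\hE[|X_1|^3]<\infty$. Suppose that there are $c,\alpha>0$ such that, for all $g,k,\Lambda,\psi$ as in Definition \ref{def:eps},
\begin{equation}\label{eq:sum}
\Big|\hE[\psi(X^k,S_{\Lambda})]-\hE\big[\hE[\psi(x,S_{\Lambda})]|_{x=X^k}\big]\Big|\le c\,l'_\psi\,e^{-\alpha g}.
\end{equation}
Then $\Delta_n=O(n^{-1/2})$.
\end{theorem}

The sequences generated by dissipative stochastic differential equations driven by $G$-Brownian motion ($G$-SDEs), which are the main examples in \cite{HLPQ}, satisfy these hypotheses; see Corollary \ref{cor:GSDE}.

Let us describe the method. As in \cite{HLPQ}, we cut the sum into blocks of length $b$. The difficulty is that a block average does not concentrate: it can fluctuate across the whole of $\Gamma_*$. If one only uses that it has a bounded second moment, the error is $\sqrt{b/n}+(\log n)/b$, which is never below $n^{-1/3}$. We prove instead that \emph{large fluctuations must be paid for in the mean}. Under any $\E\in\Theta$, the variance of a block in the direction $p-p'$ is controlled by how far its mean falls short of the boundary of $\Gamma_*$ in the directions $p$ and $p'$. This replaces $\sqrt{b/n}$ by $b/n$. To use this inequality in dimension $d>1$ without losing a logarithm, we combine a potential argument in the spirit of Blackwell \cite{Blackwell} with exponential weights nested along a tree, a device from online learning \cite{GG,CGGG}. In Section \ref{sec:general}, unbounded terms are handled by Kingman's second moment argument for queues \cite{Kingman}.

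The paper is arranged as follows. Section \ref{sec:pre} contains notation and elementary estimates. Section \ref{sec:block} deduces the LLN from three estimates on blocks. These are verified for $\alpha$-mixing sequences in Section \ref{sec:alpha}, and in the settings of Theorems \ref{thm:general} and \ref{thm:sum} in Section \ref{sec:general}. Section \ref{sec:optimal} constructs the examples, and Section \ref{sec:app} treats $G$-SDEs.

\section{Preliminaries}\label{sec:pre}
In Sections \ref{sec:pre}--\ref{sec:general} the sequence is stationary. After dividing it by a constant, we assume that
\[
\hE[|X_1|^2]\le1 .
\]
Dividing the sequence by $\sigma$ divides $\Delta_n$, $c_X$ and $\varepsilon_X$ by $\sigma$.

\subsection{Linear expectations and the limit set}
We have $\hE[|X_1|]\le1$ and $\hE[(|X_1|-R)^+]\le1/(4R)$. Hence, for $\E\in\Theta$, the positive functional $\phi\mapsto\E[\phi(X^m)]$ on $C_{lip}(\R^{dm})$ is tight. By the Riesz representation theorem it is integration against a Borel probability. We use the letter $\E$ also for this integral, so that it applies to every integrable function of $X^m$. By monotone convergence, $\E[|X_k|^2]\le1$.

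Since $\Theta$ is convex and compact for pointwise convergence, $\Gamma_n$ is convex and compact. Its support function is $h_n/n$, where $h_n(p):=\hE[\langle p,S_n\rangle]$. By stationarity $h_n$ is subadditive in $n$, so
\[
h(p):=\inf_n\frac{h_n(p)}n=\lim_{n\to\infty}\frac{h_n(p)}n
\]
is sublinear and $1$-Lipschitz. It follows that $\Gamma_*=\{x:\langle p,x\rangle\le h(p)\text{ for all }p\}$ is a non-empty compact convex subset of the unit ball, with support function $h$. In particular,
\begin{equation}\label{eq:dist}
\dist(z,t\Gamma_*)=\max_{|p|\le1}\{\langle p,z\rangle-th(p)\}\quad\text{for }t\ge0 .
\end{equation}

Let $\tau_R$ be the projection onto the closed ball of radius $R$ about the origin. For an interval $I\subset\N$ and $|p|,|p'|\le1$, define
\begin{gather*}
B_I:=\tau_{3|I|}(S_I),\qquad U_I:=S_I-B_I,\qquad F_I(p):=\langle p,S_I\rangle-|I|h(p),\\
Z_I:=Z_I(p,p'):=\langle p-p',B_I\rangle-|I|\big(h(p)-h(p')\big).
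\end{gather*}
Note that $F_I$ is additive in $I$ and that $|Z_I|\le4|I||p-p'|$. When $I=\{1,\dots,m\}$ we use the subscript $m$. We also define
\[
T_j\phi(z):=\hE[\phi(z+S_j)].
\]
The operator $T_j$ is monotone, commutes with the addition of constants, and does not increase Lipschitz constants.

\subsection{Two elementary tools}
For $R>0$ let
\[
H_R(t):=(t^+\wedge R)^2+2R(t-R)^+ .
\]
This function is convex, non-decreasing and $2R$-Lipschitz, and $H_R'(t)=2(t^+\wedge R)$.

\begin{lemma}\label{lem:H}
For $t,t_1,\dots,t_g\in\R$ and $a\in\{1,2\}$,
\begin{gather}
H_R(t_1+\dots+t_g)\le g\sum_{i=1}^gH_{R/g}(t_i),\label{eq:Hconv}\\
\hE[H_R(t+|X_1|-a)]\le H_R(t)-(a-1)H_R'(t)+5 .\label{eq:Hstep}
\end{gather}
\end{lemma}
\begin{proof}
The first inequality follows from convexity and $H_R(gt)=g^2H_{R/g}(t)$. For the second, use $H_R(t+s)\le H_R(t)+H_R'(t)s+s^2$ with $s=|X_1|-a$. Under every $\E\in\Theta$ we have $\E[s]\le1-a$ and $\E[s^2]\le5$.
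\end{proof}

Mixing will give upper bounds for $F_J$ only against non-negative weights. To handle signed weights, let $|\zeta|\le a$ and put $w_\pm=(1\pm\zeta/a)/2\in[0,1]$. Then
\begin{equation}\label{eq:sign}
\zeta\big(F_J(p)-F_J(p')\big)=a\big(2w_+F_J(p)+2w_-F_J(p')-F_J(p)-F_J(p')\big).
\end{equation}

\section{From block estimates to the law of large numbers}\label{sec:block}
In this section we isolate what is needed from the mixing condition, and show that it controls $\Delta_n$.

\begin{definition}\label{def:block}
Let $n\in\N$, $g\ge1$, $\epsilon\ge0$ and $K\ge1$, and put $L_j=g+j\epsilon$. The sequence satisfies the block estimates with parameters $(n,g,\epsilon,K)$ if the following hold for all $\phi\in C_{lip}(\R^d)$, all powers of two $b\le n$, all $|p|,|p'|\le1$ and all $\E\in\Theta$.
\begin{enumerate}
\item[\rm(B1)] $|T_{k+j}\phi-T_kT_j\phi|\le l_\phi L_j$ whenever $k+j\le n$.
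\item[\rm(B2)] $\hE[|U_b|]\le L_b$ and $\hE[F_b(p)]\le L_b$.
\item[\rm(B3)] $\E[Z_b(p,p')^2]\le Kb\,|p-p'|\,\big(N(p)+N(p')\big)$, where $N(p):=L_b-\E[F_b(p)]\ge0$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:block}
Under the block estimates, $\Delta_n\le C(\sqrt{g/n}+\epsilon)$, where $C$ depends only on $K$ and $d$.
\end{proposition}

Iterating (B1), we have
\begin{equation}\label{eq:iterate}
|T_{Mb}\phi-T_b^M\phi|\le l_\phi ML_b\quad\text{whenever }Mb\le n .
\end{equation}

\subsection{A nested soft maximum}
The cube $\mathcal C=[-d^{-1/2},d^{-1/2}]^d$ lies in the unit ball. Let $\mathcal D_k$ be its partition into $2^{kd}$ congruent cubes, each of diameter $2^{1-k}$. Fix $D\in\N$ and $\lambda>0$, let $\mathcal L$ be the set of centres of the cubes in $\mathcal D_D$, and put $\lambda_k=2^{k/2}\lambda$.

For $G:\mathcal L\to\R$ and $A\in\mathcal D_D$, let $\Phi_A(G)$ be the value of $G$ at the centre of $A$. For $A\in\mathcal D_k$ with $k<D$, let
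\[
\Phi_A(G):=\frac1{\lambda_k}\log\Big(2^{-d}\sum_{A'\in\mathcal D_{k+1},\,A'\subset A}e^{\lambda_k\Phi_{A'}(G)}\Big),
\]
and put $\Phi:=\Phi_{\mathcal C}$. Each $\Phi_A$ is monotone, commutes with the addition of constants, and vanishes at $0$. Since $\sum_{k\ge0}2^{-k/2}<7/2$,
\begin{equation}\label{eq:softmax}
\Phi(G)\ge\max_{\mathcal L}G-\sum_{k<D}\frac{d\log2}{\lambda_k}\ge\max_{\mathcal L}G-\frac{3d}\lambda .
\end{equation}

\begin{lemma}\label{lem:soft}
For every $G$ there are a probability $\pi$ on $\mathcal L$ and probabilities $\gamma_0,\dots,\gamma_{D-1}$ on $\mathcal L^2$ with the following properties. Each $\gamma_k$ has both marginals equal to $\pi$ and is supported on $\{|p-p'|\le2^{1-k}\}$. For every $f:\mathcal L\to\R$ with $l_f\le1/(7\lambda)$,
\[
\Phi(G+f)\le\Phi(G)+\int f\,d\pi+\sum_{k<D}\lambda_k\int\big(f(p)-f(p')\big)^2d\gamma_k .
\]
\end{lemma}
\begin{proof}
For $t\in[0,1]$, define a probability $\pi^t$ on $\mathcal L$ by descending the tree: from $A\in\mathcal D_k$, move to the subcube $A'$ with probability proportional to $e^{\lambda_k\Phi_{A'}(G+tf)}$. Let $\pi=\pi^0$ and
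\[
\gamma_k=\sum_{A\in\mathcal D_k}\pi(A)\,\pi(\cdot\,|A)\otimes\pi(\cdot\,|A).
\]
These do not depend on $f$, and they have the stated marginals and supports.

By induction on the level, $\frac d{dt}\Phi_A(G+tf)$ is the mean of $f$ under $\pi^t(\cdot\,|A)$. The second derivative is the average of the second derivatives of the $\Phi_{A'}$, plus $\lambda_k$ times the variance of their first derivatives. This variance is at most that of $f$ under $\pi^t(\cdot\,|A)$. Hence, with $f_A$ the mean of $f$ under $\pi(\cdot\,|A)$,
\[
\frac{d^2}{dt^2}\Phi(G+tf)\le\sum_{k<D}\lambda_k\sum_{A\in\mathcal D_k}\sum_{p\in A\cap\mathcal L}\pi^t(p)\big(f(p)-f_A\big)^2 .
\]
For $A'\subset A$, the difference $\Phi_{A'}(G+tf)-\Phi_{A'}(G)$ lies between $t\min_Af$ and $t\max_Af$. Therefore $\pi^t(A'|A)\le\exp(\lambda_k2^{1-k}l_f)\,\pi(A'|A)$, and taking the product over $k$ gives $\pi^t\le e\,\pi$. So the second derivative is at most $\frac e2\sum_k\lambda_k\int(f(p)-f(p'))^2d\gamma_k$. Taylor's formula finishes the proof.
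\end{proof}

\subsection{Proof of Proposition \ref{prop:block}}
\begin{proof}
In this proof $C$ depends only on $K$ and $d$.

\textbf{Step 1: The upper estimate.} We show that
\begin{equation}\label{eq:upper}
\hE[\dist(S_n,n\Gamma_*)]\le C(\sqrt{ng}+n\epsilon).
\end{equation}
This gives $\hE[\phi(S_n/n)]\le\max_{\Gamma_*}\phi+Cl_\phi(\sqrt{g/n}+\epsilon)$. The left side of \eqref{eq:upper} is at most $2n$, so we may assume that $g<n$.

Let $b$ be the power of two with $b\le\sqrt{ng}<2b$, and let $M=\lfloor n/b\rfloor$. Take $\lambda=1/(28Kb)$ and $2^D\ge n$. For $0\le i\le M$, define
\[
V_i(z):=\Phi(G_{i,z}),\qquad G_{i,z}(p):=\langle p,z\rangle-ibh(p).
\]
Each $V_i$ is $1$-Lipschitz, and $V_0(0)=0$.

Fix $i<M$, $z\in\R^d$ and $\E\in\Theta$. We have $G_{i+1,z+B_b}=G_{i,z}+f$, where $f(p)=\langle p,B_b\rangle-bh(p)$. This random function satisfies
\[
l_f\le4b\le\frac1{7\lambda},\qquad f(p)-f(p')=Z_b(p,p'),\qquad \E[f(p)]\le2L_b-N(p),
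\]
the last by (B2). Apply Lemma \ref{lem:soft} to the non-random function $G_{i,z}$ and use (B3):
\[
\E[V_{i+1}(z+B_b)]\le V_i(z)+2L_b-\int N\,d\pi+\sum_{k<D}\lambda_k\,Kb\,2^{1-k}\cdot2\int N\,d\pi .
\]
The last sum is at most $14\lambda Kb\int N\,d\pi=\frac12\int N\,d\pi$. Replacing $B_b$ by $S_b$ costs at most $L_b$, so
\[
T_bV_{i+1}\le V_i+3L_b .
\]
With \eqref{eq:iterate}, this gives $\hE[V_M(S_{Mb})]\le4ML_b$.

The cube $\mathcal C$ contains the ball of radius $d^{-1/2}$, and each of its points is within $2^{-D}$ of $\mathcal L$. By \eqref{eq:dist} and \eqref{eq:softmax},
\[
d^{-1/2}\dist(z,Mb\Gamma_*)\le V_M(z)+84Kdb+2^{-D}(|z|+n).
\]
Hence $\hE[\dist(S_{Mb},Mb\Gamma_*)]\le C(ML_b+b)$. The remaining $n-Mb$ terms cost at most $2b$. Since $ML_b\le2\sqrt{ng}+n\epsilon$, we obtain \eqref{eq:upper}.

\textbf{Step 2: The lower estimate.} For $j\le n$, let $a(j)$ be the least number such that
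\[
T_j\phi(z)\ge\phi(z+jx)-a(j)\quad\text{for all }z\in\R^d,\ x\in\Gamma_*\text{ and }l_\phi\le1 .
\]
It remains to prove that $a(j)\le C(\sqrt{jg}+j\epsilon)$. This holds for $j\le16g$, because $a(j)\le2j$.

Let $j>16g$, and let $b$ be the power of two with $b\le\sqrt{jg}<2b$. Put $M=\lfloor j/(2b)\rfloor$, $j_1=Mb$ and $j_2=j-j_1$. Then $j_1\le j_2\le3j/4$. Fix $x\in\Gamma_*$ and $\phi$ with $l_\phi\le1$; by translation we may take $z=0$.

The idea is to let the last $j_2$ terms correct the error made by the first $j_1$. By the definition of $a(j_2)$,
\[
T_{j_2}\phi(y)\ge\max_{x'\in\Gamma_*}\phi(y+j_2x')-a(j_2)\ge\phi(jx)-a(j_2)+\psi(y),
\]
where $\psi(y):=-\dist(jx-y,j_2\Gamma_*)$. By (B1) and \eqref{eq:iterate},
\begin{equation}\label{eq:low1}
T_j\phi(0)\ge\phi(jx)-a(j_2)-L_{j_2}-ML_b+T_b^M\psi(0).
\end{equation}

Since $x\in\Gamma_b$, there is $\E\in\Theta$ with $\E[S_b]=bx$. On an auxiliary probability space with expectation $\mathbf E$, let $Y_1,\dots,Y_M$ be independent, each with the law of $B_b$ under $\E$. By (B2), we have $|\mathbf E[Y_1]-bx|\le L_b$, and $T_b\varphi(y)\ge\mathbf E[\varphi(y+Y_1)]-L_b$ whenever $l_\varphi\le1$. Put $\xi=\sum_i(\mathbf E[Y_i]-Y_i)$ and $\tilde h(p)=h(p)-\langle p,x\rangle\ge0$. Using \eqref{eq:dist}, we obtain
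\begin{equation}\label{eq:low2}
\begin{split}
-T_b^M\psi(0)&\le2ML_b+\mathbf E[\dist(j_2x+\xi,j_2\Gamma_*)]\\
&=2ML_b+\mathbf E\Big[\max_{|p|\le1}\{\langle p,\xi\rangle-j_2\tilde h(p)\}\Big].
\end{split}
\end{equation}
For this $\E$ we have $N(p)=L_b+b\tilde h(p)$. So (B3) with $p'=0$ shows that the covariance matrix $\Sigma$ of $\xi$ satisfies
\[
\langle p,\Sigma p\rangle\le Kb\big(2ML_b+j_1\tilde h(p)\big)\quad\text{for }|p|\le1 .
\]
Almost surely $\xi$ lies in the range of $\Sigma$; let $\Sigma^{-1}$ be the inverse on that range. As $j_2\ge j_1$, the maximum in \eqref{eq:low2} is at most
\[
2ML_b+\sup_{p\in\R^d}\Big\{\langle p,\xi\rangle-\frac{\langle p,\Sigma p\rangle}{Kb}\Big\}=2ML_b+\frac{Kb}4\langle\xi,\Sigma^{-1}\xi\rangle ,
\]
and $\mathbf E[\langle\xi,\Sigma^{-1}\xi\rangle]\le d$. Combining this with \eqref{eq:low1} and \eqref{eq:low2},
\[
a(j)\le a(j_2)+L_{j_2}+5ML_b+Kdb/4\le a(j_2)+C(\sqrt{jg}+j\epsilon).
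\]
Since $j_2\le3j/4$, iteration gives a geometric series, and the proof is complete.
\end{proof}

\section{Law of large numbers under $\alpha$-mixing}\label{sec:alpha}
In this section we prove Theorem \ref{thm:main}(i). The sequence is $\alpha$-mixing, and constants depend only on $\alpha$ and $c_X$. Put $\ell_m=\log_2(2m)$. Let $g_m$ be the least positive integer $g$ with $c_Xe^{-\alpha g}\le m^{-2}$, so that $g_m\le C\ell_m$.

\subsection{First moments and tails}
If $|\Lambda^1|,|\Lambda^2|\le m$ and $\min\Lambda^2-\max\Lambda^1\ge g$, then Definition \ref{def:alpha} gives
\begin{equation}\label{eq:mixsum}
\Big|\hE[\psi(S_{\Lambda^1},S_{\Lambda^2})]-\hE\big[\hE[\psi(x,S_{\Lambda^2})]|_{x=S_{\Lambda^1}}\big]\Big|\le c_X\,l_\psi\,m\,e^{-\alpha g}.
\end{equation}
Now let $I,J$ be intervals of length at most $m$ with $\max I<\min J$. Deleting the first $g_m$ points of $J$ changes each of the two expectations by at most $g_ml'_\psi$. Therefore
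\begin{equation}\label{eq:cut}
\Big|\hE[\psi(S_I,S_J)]-\hE\big[\hE[\psi(x,S_J)]|_{x=S_I}\big]\Big|\le2g_ml'_\psi+\frac{l_\psi}m .
\end{equation}

\begin{lemma}\label{lem:first}
There are $c_0\ge1$ and $C$ such that the following hold for $|p|\le1$ and $1\le j\le m$.
\begin{enumerate}[(i)]
\item $\hE[(|U_j|\wedge m)^2]\le Cj\ell_m$ and $\hE[(|U_j|-m)^+]\le Cj\ell_m/m$.
\item $\hE[|U_m|]\le c_0\ell_m$ and $\hE[F_m(p)]\le c_0\ell_m$.
\item If $I,J$ are as in \eqref{eq:cut} and $w:\R^d\to[0,1]$ is $1$-Lipschitz, then $\E[w(S_I)F_J(p)]\le C\ell_m$ for all $\E\in\Theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $g=g_m$, and split $\{1,\dots,j\}$ into its residue classes $\Lambda$ modulo $g$. We add the points of one class in increasing order. At the $i$-th point, apply \eqref{eq:mixsum} to $\psi(x,y)=H_{m/g}(|x+y|-i)$, with $\Lambda^2$ the new point. Since $l_\psi\le3m$, the error is at most $3$. By \eqref{eq:Hstep} with $a=1$, each point thus contributes at most $8$:
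\[
\hE[H_{m/g}(|S_\Lambda|-|\Lambda|)]\le8|\Lambda| .
\]
By \eqref{eq:Hconv} and the triangle inequality,
\begin{equation}\label{eq:Htail}
\hE[H_m(|S_j|-j)]\le8g_mj .
\end{equation}
Since $|U_j|=(|S_j|-3j)^+\le(|S_j|-j)^+$, this proves (i).

(ii) We have $|U_m|\le H_m(|S_m|-m)/(2m)$, so the first bound follows from \eqref{eq:Htail}. Next, \eqref{eq:cut} with $\psi(x,y)=\langle p,x+y\rangle$ gives $h_{2m}(p)\ge2h_m(p)-C\ell_m$. Hence
\[
\frac{h_m(p)}m-h(p)\le C\sum_{i\ge0}\frac{\ell_{2^im}}{2^im}\le\frac{C\ell_m}m .
\]

(iii) Let $v(y)=\langle p,\tau_{3|J|}(y)\rangle-|J|h(p)$ and $\psi(x,y)=w(x)v(y)$. Then $l'_\psi\le1$ and $l_\psi\le5m$. By (ii), $\hE[\psi(x,S_J)]=w(x)\hE[v(S_J)]\le2c_0\ell_m$. So \eqref{eq:cut} gives $\hE[\psi(S_I,S_J)]\le C\ell_m$. Finally, $w(S_I)F_J(p)\le\psi(S_I,S_J)+|U_J|$.
\end{proof}

\subsection{The variance inequality}
We prove (B3) by induction on the length. Each step costs a term of order $\ell_m$. We pass from length about $m^{3/4}$ to length $m$, so that these costs form a geometric series.

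\begin{lemma}\label{lem:var}
There is $K\geq 1$ with the following property. Let $I$ be an interval whose length $m$ is a power of two, let $|p|,|p'|\le1$, and let $\E\in\Theta$. Then
\[
\E[Z_I^2]\le Km\,|p-p'|\,N_I,\quad\text{where }N_I:=40c_0\ell_m-\E[F_I(p)+F_I(p')].
\]
\end{lemma}
\begin{proof}
Put $q=p-p'$ and $\theta=|q|\le2$; we may assume $\theta>0$. By Lemma \ref{lem:first}(ii), $N_I\ge\ell_m$. Write $m=2^r$. For $r\le18$ the claim holds with any $K\ge2^{23}$, because $Z_I^2\le32m^2\theta$.

Let $r\ge19$, and put $M=2^{\lfloor r/4\rfloor}$, $b=m/M$ and $\ell=\ell_m$. Then
\[
16\le M\le m^{1/4},\qquad \ell_b\le0.8\,\ell,\qquad M^3\ell\le Cm .
\]
Split $I$ into consecutive intervals $I_1,\dots,I_M$ of length $b$. In this proof $Z_i,U_i,B_i$ stand for $Z_{I_i},U_{I_i},B_{I_i}$, and $W_i:=|U_i|\wedge m$. The constants $C$ below do not depend on $K$.

\textbf{Step 1: Distant blocks.} Let $k\ge i+2$, and let $w,v:\R^d\to[0,4m]$ be $1$-Lipschitz. Apply \eqref{eq:mixsum} to $\psi(x,y)=w(x)\big(v(y)-\hE[v(S_b)]\big)$. Its inner expectation vanishes, and $l_\psi\le8m$. The gap exceeds $b\ge m^{3/4}$, so
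\begin{equation}\label{eq:far}
\E[w(S_{I_i})v(S_{I_k})]\le\E[w(S_{I_i})]\,\hE[v(S_b)]+CM^{-2}.
\end{equation}
We use this with $v(S_{I_k})=W_k$, for which $\hE[W_k]\le c_0\ell$.

First take $w(S_{I_i})=W_i$. For equal or adjacent indices, use $\E[W_i^2]\le Cb\ell$ from Lemma \ref{lem:first}(i). This gives
\begin{equation}\label{eq:W}
\E\Big[\Big(\sum_iW_i\Big)^2\Big]\le Cm\ell+CM^2\ell^2\le Cm\ell .
\end{equation}
Next take $w(S_{I_i})=|Z_i|/\theta\le4b$. For adjacent indices we have $\E[|Z_i||U_{i+1}|]\le Cb\theta\ell$. For all pairs, Lemma \ref{lem:first}(i) gives $\E[|Z_i|(|U_k|-m)^+]\le Cb^2\theta\ell/m$. Therefore
\[
\sum_{i<k}\E[|Z_i||U_k|]\le Cm\theta\ell+CM\ell\sum_i\E[|Z_i|].
\]
By Young's inequality and $M^3\ell^2\le Cm\ell$,
\begin{equation}\label{eq:ZU}
2\theta\sum_{i<k}\E[|Z_i||U_k|]\le0.05\sum_i\E[Z_i^2]+Cm\theta^2\ell .
\end{equation}

\textbf{Step 2: Each block against its whole future.} For $i<M$ let $J_i=I_{i+1}\cup\dots\cup I_M$. Apply \eqref{eq:sign} with $\zeta=Z_i$ and $a=4b\theta$. The weights $w_\pm$ are $1$-Lipschitz functions of $S_{I_i}$, so Lemma \ref{lem:first}(iii) applies to them. Moreover, by Lemma \ref{lem:first}(ii),
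\[
-\E[F_{J_i}(p)]=\E[F_{I\setminus J_i}(p)]-\E[F_I(p)]\le c_0\ell-\E[F_I(p)],
\]
and likewise for $p'$. Hence
\begin{equation}\label{eq:ZF}
\E\big[Z_i\big(F_{J_i}(p)-F_{J_i}(p')\big)\big]\le Cb\theta N_I .
\end{equation}
Since $\sum_{k>i}Z_k=F_{J_i}(p)-F_{J_i}(p')-\sum_{k>i}\langle q,U_k\rangle$, expanding the square and using \eqref{eq:ZU} and \eqref{eq:ZF} gives
\begin{equation}\label{eq:sumZ}
\E\Big[\Big(\sum_iZ_i\Big)^2\Big]\le1.05\sum_i\E[Z_i^2]+Cm\theta N_I .
\end{equation}

\textbf{Step 3: Closing the induction.} The vector $\sum_iB_i$ is fixed by the contraction $\tau_{3m}$, so
\[
\Big|B_I-\sum_iB_i\Big|\le\min\Big\{6m,\sum_i|U_i|\Big\}\le6\sum_iW_i .
\]
Thus $|Z_I-\sum_iZ_i|\le6\theta\sum_iW_i$. By \eqref{eq:W} and \eqref{eq:sumZ}, there is $C_1$, independent of $K$, such that
\[
\E[Z_I^2]\le1.05^2\sum_i\E[Z_i^2]+C_1m\theta N_I .
\]
Put $s=\E[F_I(p)+F_I(p')]$, so that $s\le2c_0\ell$. By the additivity of $F$,
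\[
b\sum_iN_{I_i}=m\Big(40c_0\ell_b-\frac sM\Big)\le m\Big(32c_0\ell-\frac sM\Big)\le0.85\,mN_I .
\]
The last inequality is equivalent to $(0.85-1/M)s\le2c_0\ell$, which holds. The induction hypothesis now gives $\E[Z_I^2]\le(0.94K+C_1)m\theta N_I$. So the lemma holds with $K=\max\{2^{23},17C_1\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Take $\epsilon=0$ and $g=20c_0\ell_n+2g_n+2$. Then (B1) follows from \eqref{eq:cut} with $m=n$ and $\psi(x,y)=\phi(z+x+y)$. Lemma \ref{lem:first}(ii) gives (B2), and Lemma \ref{lem:var} gives (B3). Since $g\le C\log n$ for $n\ge2$, Proposition \ref{prop:block} yields the result.
\end{proof}

\section{Law of large numbers for general mixing coefficients}\label{sec:general}
In this section we prove Theorems \ref{thm:general} and \ref{thm:sum}. The test functions may now depend on the whole past. This allows us to replace the induction of Section \ref{sec:alpha} by a queue which releases large terms gradually. Let $Q_0=0$ and
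\[
D_j:=\tau_2(Q_{j-1}+X_j),\qquad Q_j:=Q_{j-1}+X_j-D_j .
\]
Then $D_j$ and $Q_j$ are Lipschitz functions of $X^j$, and
\begin{equation}\label{eq:queue}
|D_j|\le2,\qquad S_m=\sum_{j\le m}D_j+Q_m,\qquad|Q_j|\le(|Q_{j-1}|+|X_j|-2)^+ .
\end{equation}

\begin{lemma}\label{lem:queue}
Let $L_j=g+j\epsilon$ with $g\ge1$ and $\epsilon\ge0$. Suppose that for all $k,j,m\ge1$, all Lipschitz $\psi$ and all $\E\in\Theta$,
\begin{gather}
\Big|\hE[\psi(X^k,S_{k+j}-S_k)]-\hE\big[\hE[\psi(x,S_j)]|_{x=X^k}\big]\Big|\le l'_\psi L_j,\label{eq:Wcut}\\
\sum_{i\le m}\E[|Q_i|]\le mL_m\quad\text{and}\quad\E[H_m(|Q_m|)]\le mL_m .\label{eq:Q}
\end{gather}
Then the block estimates hold with parameters $(n,2g,2\epsilon,K)$ for every $n$, where $K$ is an absolute constant.
\end{lemma}
\begin{proof}
Condition (B1) is a special case of \eqref{eq:Wcut}. Let $|p|\le1$. From \eqref{eq:Wcut} we also get $h_{k+j}(p)\ge h_k(p)+h_j(p)-L_j$, hence $h_{Mj}(p)\ge M(h_j(p)-L_j)$. Letting $M\to\infty$ gives $\hE[F_j(p)]\le L_j$. By \eqref{eq:queue},
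\[
|U_m|\le(|Q_m|-m)^+\le\frac{H_m(|Q_m|)}{2m}.
\]
This proves (B2).

For (B3), fix $m$, $p$, $p'$ and $\E$. Put $q=p-p'$, $\theta=|q|$ and $\bar N=4L_m-\E[F_m(p)+F_m(p')]\ge2L_m$. Let $J_j=\{j+1,\dots,m\}$, and let $w$ be a Lipschitz function of $X^j$ with values in $[0,1]$. Apply \eqref{eq:Wcut} to $w(x)\big(\langle p,\tau_R(y)\rangle-|J_j|h(p)\big)$ and let $R\to\infty$. This gives $\E[wF_{J_j}(p)]\le2L_m$.

The variables $\zeta_j:=\langle q,D_j\rangle-(h(p)-h(p'))$ satisfy $|\zeta_j|\le3\theta$. As in the proof of \eqref{eq:ZF}, identity \eqref{eq:sign} yields
\[
\E\big[\zeta_j\big(F_{J_j}(p)-F_{J_j}(p')\big)\big]\le C\theta\bar N .
\]
Put $\tilde Z=\sum_{j\le m}\zeta_j$. Since $\sum_{k\in J_j}\zeta_k=F_{J_j}(p)-F_{J_j}(p')+\langle q,Q_j-Q_m\rangle$, we have
\[
\tilde Z^2=\sum_j\zeta_j^2+2\sum_j\zeta_j\big(F_{J_j}(p)-F_{J_j}(p')\big)+2\sum_j\zeta_j\langle q,Q_j\rangle-2\tilde Z\langle q,Q_m\rangle .
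\]
Because $|\tilde Z|\le3m\theta$, the last term is at most
\[
2\theta|\tilde Z|\,(|Q_m|\wedge m)+6m\theta^2(|Q_m|-m)^+\le\tfrac12\tilde Z^2+3\theta^2H_m(|Q_m|).
\]
By \eqref{eq:Q}, it follows that $\E[\tilde Z^2]\le Cm\theta\bar N$. Finally, $\sum_jD_j$ is fixed by $\tau_{3m}$, so $|Z_m-\tilde Z|\le5\theta(|Q_m|\wedge m)$. Using \eqref{eq:Q} once more gives $\E[Z_m^2]\le Cm\theta\bar N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Fix $g\in\N$ and put $\epsilon=\varepsilon_X(g)$. We verify the hypotheses of Lemma \ref{lem:queue} with $L_j=10(g+j\epsilon)$. The theorem then follows from Proposition \ref{prop:block}.

Deleting the first $g-1$ terms of $S_{k+j}-S_k$ and applying \eqref{eq:eps} gives \eqref{eq:Wcut}. If $g>m$, then \eqref{eq:Q} follows from $|Q_j|\le\sum_{k\le j}|X_k|$ and $H_m(t)\le2mt^+$.

Let $g\le m$, and put $R=m/g$ and $H=H_R$. Define $W_j=0$ for $j\le0$ and $W_j=(W_{j-g}+|X_j|-2)^+$ for $j\ge1$. By \eqref{eq:queue} and induction,
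\begin{equation}\label{eq:QW}
|Q_j|\le W_j+W_{j-1}+\dots+W_{j-g+1}.
\end{equation}
The variable $W_{j-g}$ is a Lipschitz function of $X^{j-g}$. We apply \eqref{eq:eps} with $\Lambda=\{j\}$, and then \eqref{eq:Hstep} with $a=2$; for $j\le g$ only the latter is needed. This gives
\begin{equation}\label{eq:drift}
\E\big[H(W_j)-H(W_{j-g})+2(W_{j-g}\wedge R)\big]\le5+2R\epsilon=:\gamma .
\end{equation}
A residue class modulo $g$ has at most $2R$ points in $\{1,\dots,m\}$. Summing \eqref{eq:drift} along such a class, we get for $j\le m$
\[
\E[H(W_j)]\le2R\gamma,\quad\text{and hence}\quad\E[(W_j-R)^+]\le\gamma .
\]
Summing \eqref{eq:drift} over $1\le j\le m+g$ gives $\sum_{j\le m}\E[W_j\wedge R]\le m\gamma$. Thus $\sum_{j\le m}\E[W_j]\le2m\gamma$. By \eqref{eq:QW} and \eqref{eq:Hconv}, both quantities in \eqref{eq:Q} are at most $2mg\gamma\le10m(g+m\epsilon)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sum}]
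Rescale so that $\hE[|X_1|^3]\le1/8$, and hence $\hE[|X_1|]\le1/2$. By \eqref{eq:sum} with $g=1$, inequality \eqref{eq:Wcut} holds with a constant $L_j$. Since $H_m(t)\le2mt^+$, it suffices, by Lemma \ref{lem:queue} and Proposition \ref{prop:block}, to prove that $\sup_j\hE[|Q_j|]<\infty$.

By \eqref{eq:queue}, $|Q_j|\le\max_{0\le t\le j}\sum_{j-t<k\le j}(|X_k|-2)$. Rounding $t$ up to a power of two,
\[
|Q_j|\le\sum_{m=1,2,4,\dots}\Big(\sum_{(j-m)^+<k\le j}|X_k|-m\Big)^+ ,
\]
where only $m\le2j$ is needed. So it is enough to show that, for each interval $I$ with $|I|\le m$ and $m\ge8$,
\begin{equation}\label{eq:BK}
\hE\Big[\Big(\sum_{k\in I}|X_k|-m\Big)^+\Big]\le Cm^{-1/4}.
\end{equation}

Let $g=\lceil m^{1/6}\rceil$ and $R=m/(2g)\ge1$, and put $\Psi(t)=(t^+\wedge R)^3+3R^2(t-R)^+$. Then
\[
\Psi(t+s)\le\Psi(t)+\Psi'(t)s+3(t^++|s|)s^2\quad\text{and}\quad t^+\le\sqrt R+\Psi(t)/R .
\]
As $\Psi'\ge0$, it follows that
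\[
\hE[\Psi(t+|X_1|-\tfrac12)]\le(1+C/R)\Psi(t)+C\sqrt R .
\]
Each residue class $\Lambda$ of $I$ modulo $g$ has at most $3R$ points. Add them one at a time, using \eqref{eq:sum} and $l_\Psi=3R^2$. For $Y_\Lambda:=\sum_{k\in\Lambda}(|X_k|-\frac12)$, this gives
\[
\hE[\Psi(Y_\Lambda)]\le C(R^{3/2}+R^3e^{-\alpha g}).
\]
Now $(\sum_{k\in I}|X_k|-m)^+\le\sum_\Lambda(Y_\Lambda-R)^+$ and $(t-R)^+\le\Psi(t)/(3R^2)$. So the left side of \eqref{eq:BK} is at most $C(g^{3/2}m^{-1/2}+me^{-\alpha g})\le Cm^{-1/4}$.
\end{proof}

\section{Optimality of the rates}\label{sec:optimal}
In this section we prove Theorem \ref{thm:optimal} and Theorem \ref{thm:main}(ii). The example allows a small positive drift, provided that it is balanced by a small risk of collapse.

Let $\Omega=\{-1,1\}^{\N}$ and $\mathcal H=C(\Omega)$. Let $X_k$ be the coordinates and $\mathcal F_j=\sigma(X_1,\dots,X_j)$. Given $\varepsilon$ as in Theorem \ref{thm:optimal}, put
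\[
\kappa(t):=\inf_{g\in\N}\Big\{g-1+\frac{t\,\varepsilon(g)}2\Big\}.
\]
This function is non-negative and non-decreasing, and $\kappa(t)/t\to0$. Let $\mathcal P$ be the set of probabilities $P$ on $\Omega$ such that
\begin{equation}\label{eq:class}
E_P[X_{j+1}+\dots+X_{j+t}\mid\mathcal F_j]\le\kappa(t)\quad P\text{-a.s., for all }j\ge0,\ t\ge1 .
\end{equation}
It suffices to check \eqref{eq:class} for a larger filtration. The law of fair coin tossing belongs to $\mathcal P$. Define $\hE=\sup_{P\in\mathcal P}E_P$, which is regular by Dini's theorem.

\begin{lemma}\label{lem:example}
The sequence $\{X_k\}_{k\ge1}$ is stationary, $\varepsilon_X\le\varepsilon$, and $\Gamma_*\subset[-1,0]$.
\end{lemma}
\begin{proof}
The set $\mathcal P$ is preserved both by deleting the first coordinate and by inserting a first coordinate equal to $-1$. This gives stationarity. Also $\hE[S_n]\le\kappa(n)=o(n)$, so $\Gamma_*\subset[-1,0]$.

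Let $g,k,\Lambda,\psi$ be as in Definition \ref{def:eps}, and put $u(x)=\hE[\psi(x,\bar X_\Lambda)]$. For $P\in\mathcal P$, the conditional law of $(X_{k+1},X_{k+2},\dots)$ given $X^k=x$ belongs to $\mathcal P$. By stationarity, it follows that
\[
\hE[\psi(X^k,\bar X_\Lambda)]\le\hE[u(X^k)].
\]

For the reverse inequality, choose any $P\in\mathcal P$, and any $P_x\in\mathcal P$ for each $x\in\{-1,1\}^k$. Put $\eta=\varepsilon(g)/2$, and build a sequence in three parts:
\begin{enumerate}[(a)]
\item the first $k$ terms have their law under $P$;
\item the next $g-1$ terms are equal to $-1$;
\item given $X^k=x$, sample a sequence from $P_x$, replace each of its terms by $-1$ independently with probability $\eta$, and append the result.
\end{enumerate}
We check \eqref{eq:class}, for the filtration which also records the sampled terms and the replacements. In a window of length $t$, the terms from (a) contribute at most $\kappa(t)$. If $s$ terms come from (c), they contribute at most
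\[
(1-\eta)\kappa(s)-\eta s\le\min\{\kappa(t),\,g-1\},
\]
because $\kappa(s)\le g-1+\eta s$. A window which meets both (a) and (c) contains all of (b), and this contributes $-(g-1)$. In every case the total is at most $\kappa(t)$. So the new law belongs to $\mathcal P$.

The replacements change $\bar X_\Lambda$ by at most $2\eta=\varepsilon(g)$ in $L^1$. Taking the supremum over $P$ and the $P_x$, and using stationarity, we get
\[
\hE[\psi(X^k,\bar X_\Lambda)]\ge\hE[u(X^k)]-l'_\psi\,\varepsilon(g).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:optimal}]
By Lemma \ref{lem:example}, the test function $\phi(x)=x^+$ gives $\Delta_n\ge\hE[S_n^+]/n$. Fix $n$, and put
\[
\rho:=\inf_{g\in\N}\Big\{\sqrt{\frac{g-1}n}+\varepsilon(g)\Big\}\le1,\qquad\delta:=\frac\rho4,\qquad a:=1-\frac1{2n}.
\]
Let $\nu$ be a geometric lifetime, with $P(\nu\ge i)=a^i$ for $i\geq0$. Given $\nu$, let $X_1,\dots,X_\nu$ be independent signs with mean $\delta$, and let $X_i=-1$ for $i>\nu$.

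We check \eqref{eq:class}, for the filtration which also records whether $\nu\ge j$. On $\{\nu<j\}$ it is trivial. On $\{\nu\ge j\}$, the conditional mean of $X_{j+i}$ is
\[
\delta a^i-(1-a^i)\le\delta-\frac{i\wedge n}{4n},
\]
which is non-positive for $i\ge n$. So the left side of \eqref{eq:class} is at most $\delta s-s^2/(8n)$, where $s=t\wedge n$. For every $g$,
\[
g-1+\frac{s^2}{8n}+\frac{s\,\varepsilon(g)}2\ge s\sqrt{\frac{g-1}{2n}}+\frac{s\,\varepsilon(g)}2\ge\frac{s\rho}2\ge\delta s .
\]
Hence $\delta s-s^2/(8n)\le\kappa(s)\le\kappa(t)$, and this law belongs to $\mathcal P$. Therefore
\[
\hE[S_n^+]\ge E_P[S_n\mathbf 1_{\{\nu\ge n\}}]=a^n\delta n\ge\frac{\rho n}8 .
\]
For fair coin tossing, $E[S_n^2]=n$ and $E[S_n^4]\le3n^2$. H\"older's inequality then gives $E[S_n^+]=\frac12E[|S_n|]\ge\sqrt n/4$. Consequently,
\[
\Delta_n\ge\max\Big\{\frac\rho8,\frac1{4\sqrt n}\Big\}\ge\frac1{12}\Big(\rho+\frac1{\sqrt n}\Big)\ge\frac1{12}\inf_{g\in\N}\Big\{\sqrt{\frac gn}+\varepsilon(g)\Big\}.\qedhere
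\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Apply Theorem \ref{thm:optimal} with $\varepsilon(g)=e^{-\alpha g}$. The sequence is $\alpha$-mixing with $c_X=2$. Indeed, for a positive gap this follows from \eqref{eq:eps}, and for gap zero it follows from $|\bar X_{\Lambda^2}|\le1$. If $g\ge(\log n)/(4\alpha)$, then $\sqrt{g/n}\ge\sqrt{\log n/(4\alpha n)}$. Otherwise $\varepsilon(g)\ge n^{-1/4}$. In both cases $\sqrt{g/n}+\varepsilon(g)\ge c\sqrt{\log n/n}$.
\end{proof}

\section{Application to $G$-SDEs}\label{sec:app}
In this section we apply Theorem \ref{thm:sum} to sublinear Markovian systems. Such a system is a semigroup $\{\mathcal T_t\}_{t\ge0}$ on $C_{lip}(\R^e)$, $e\in\N$, such that $\phi\mapsto\mathcal T_t\phi(z)$ is a sublinear expectation for all $t$ and $z$. Suppose that
\begin{enumerate}[(a)]
\item there is $\beta>0$ such that $l_{\mathcal T_t\phi}\le e^{-\beta t}l_\phi$ for all $t$ and $\phi$;
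\item there is a sublinear expectation $\tilde T$ on $C_{lip}(\R^e)$, with finite third moment, such that $\tilde T\mathcal T_t=\tilde T$ for all $t$.
\end{enumerate}
Both properties are established in \cite[Section 6.2]{HLPQ} for the $G$-SDEs studied there, whose coefficients are locally Lipschitz and strictly dissipative, with polynomial growth and bounded diffusion coefficient. Examples are the $G$-Ornstein--Uhlenbeck process and $d\xi_t=-(\xi_t+\xi_t^3)\,dt+dB_t$.

The stationary process $\{\xi_t\}$ is defined by backward iteration, as in \cite[Section 6.1]{HLPQ}. To compute $\hE[\varphi(\xi_{s_1},\dots,\xi_{s_\nu})]$ for $s_1<\dots<s_\nu$, apply $\mathcal T_{s_\nu-s_{\nu-1}}$ in the last variable and evaluate it at the preceding one. Repeat this until one variable is left, and then apply $\tilde T$.

\begin{corollary}\label{cor:GSDE}
Assume (a) and (b). Let $f:(\R^e)^r\to\R^d$ be Lipschitz, let $t_1<\dots<t_r$ and $\tau>0$, and put $X_k=f(\xi_{k\tau+t_1},\dots,\xi_{k\tau+t_r})$. Then $\Delta_n=O(n^{-1/2})$.
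\end{corollary}
\begin{proof}
By (b), the sequence is stationary with finite third moment. We verify \eqref{eq:sum}. Choose $g_0\in\N$ with $g_0\tau>t_r-t_1$, and first let $g\ge g_0$. The vector $X^k$ depends on $\xi$ only up to the time $s=k\tau+t_r$. For $i\ge k+g$, the variable $X_i$ depends only on times later than $s+(i-k-g_0)\tau$.

Let $u(x,z)$ be the result of the backward iteration of $\psi(x,S_\Lambda)$ down to time $s$, where $z$ is the value of $\xi_s$. Then
\[
\hE[\psi(X^k,S_\Lambda)]=\hE[u(X^k,\xi_s)]\quad\text{and}\quad\hE[\psi(x,S_\Lambda)]=\tilde T[u(x,\cdot)].
\]
By (a), a backward step of duration $t$ adds at most $e^{-\beta t}$ times the Lipschitz constant in the last variable to the Lipschitz constant in the preceding one. Hence $u(x,\cdot)$ has Lipschitz constant at most
\[
l'_\psi\,l_f\,r\sum_{i\ge k+g}e^{-\beta(i-k-g_0)\tau}\le C\,l'_\psi\,e^{-\beta\tau g}.
\]
It follows that
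\[
\big|u(x,z)-\tilde T[u(x,\cdot)]\big|\le C\,l'_\psi\,e^{-\beta\tau g}\big(|z|+\tilde T[|\cdot|]\big).
\]
This gives \eqref{eq:sum} with $\alpha=\beta\tau$. If $g<g_0$, first delete the points of $\Lambda$ below $k+g_0$, at a cost of at most $2g_0\,l'_\psi\,\hE[|X_1|]$. The result now follows from Theorem \ref{thm:sum}.
\end{proof}

The order $n^{-1/2}$ in Corollary \ref{cor:GSDE} cannot be improved, as the classical Ornstein--Uhlenbeck process shows.

\begin{thebibliography}{99}
\addcontentsline{toc}{section}{References}
\footnotesize

\bibitem{Blackwell} D. Blackwell, \emph{An analog of the minimax theorem for vector payoffs}, Pacific J. Math., 6 (1956), pp. 1--8.

\bibitem{CGGG} N. Cesa-Bianchi, P. Gaillard, C. Gentile and S. Gerchinovitz, \emph{Algorithmic chaining and the role of partial feedback in online nonparametric learning}, arXiv:1702.08211 (2017).

\bibitem{DP} J. Dedecker and C. Prieur, \emph{Coupling for $\tau$-dependent sequences and applications}, J. Theoret. Probab., 17 (2004), pp. 861--885.

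\bibitem{FPSS} X. Fang, S. Peng, Q.-M. Shao and Y. Song, \emph{Limit theorems with rate of convergence under sublinear expectations}, Bernoulli, 25 (2019), pp. 2564--2596.

\bibitem{GG} P. Gaillard and S. Gerchinovitz, \emph{A chaining algorithm for online nonparametric regression}, arXiv:1502.07697 (2015).

\bibitem{GZ} W.-Y. Gu and L.-X. Zhang, \emph{Strong law of large numbers for $m$-dependent and stationary random variables under sub-linear expectations}, arXiv:2404.01118 (2024).

\bibitem{HLL} M. Hu, X. Li and X. Li, \emph{A note on the convergence rate of Peng's law of large numbers under sublinear expectations}, arXiv:2107.02465 (2021).

\bibitem{HLPQ} W. Huang, C. Liu, S. Peng and B. Qu, \emph{Ergodicity and mixing of sublinear expectation system and applications}, arXiv:2411.03512 (2024).

\bibitem{Kingman} J. F. C. Kingman, \emph{Some inequalities for the queue GI/G/1}, Biometrika, 49 (1962), pp. 315--324.

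\bibitem{PengLLN} S. Peng, \emph{Law of large numbers and central limit theorem under nonlinear expectations}, Probab. Uncertain. Quant. Risk, 4 (2019), Paper No. 4.

\bibitem{PengBook} S. Peng, \emph{Nonlinear Expectations and Stochastic Calculus under Uncertainty}, Springer, Berlin, 2019.

\bibitem{Song} Y. Song, \emph{Stein's method for the law of large numbers under sublinear expectations}, Probab. Uncertain. Quant. Risk, 6 (2021), pp. 199--212.
\end{thebibliography}
\end{document}
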